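\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{chengtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent\emph{\textbf{#1}}}

\title[Convexity estimates by the maximum principle]{Local Convexity Estimates for Mean Curvature Flow by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a maximum principle proof of Cheng's local convexity and cylindrical estimates for properly immersed mean curvature flow. It uses no integral estimates and no iteration. The test function is built from a single linear heat equation, which smooths the normalized second fundamental form. The proof shows that the integral hypothesis on the mean curvature in Cheng's theorem can be dropped. As an application, every spacetime-proper ancient hypersurface flow with $|A|\le LH$ is weakly convex, with no assumption on area, entropy or curvature growth.
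\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and objectives}
Under mean curvature flow, the pinching of a closed mean-convex hypersurface improves where its curvature is large. Huisken \cite{Huisken84} proved this for convex hypersurfaces, and Huisken--Sinestrari \cite{HS99,HS09} found the convexity and cylindrical estimates; see \cite{Langford17} for a unified treatment. In these proofs the pinching function has a reaction term of the wrong sign. One absorbs it in $L^p$ by a Poincar\'e-type inequality, obtained by integrating Simons' identity. The Michael--Simon inequality and Stampacchia iteration then turn the $L^p$ bound into a pointwise one.

Langford \cite{Langford23} localized this scheme, assuming pointwise and integral bounds for $H$ near the parabolic boundary. Cheng \cite{Cheng26} removed the pointwise bound, after a waiting time, by adding a bootstrap for higher moments. For embedded flows there is another approach, by compactness, due to White \cite{White03} and Haslhofer--Kleiner \cite{HK17}. The local estimates of \cite{HK17} need no integral bound, but they assume noncollapsing, which Cheng's hypotheses do not provide.

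Our objective is a short pointwise proof of Cheng's theorem. We absorb the reaction term by adding a small multiple of a bounded strict subsolution to the pinching function. Apart from the basic evolution equations, the only result we quote is the solvability of the linear heat equation on a compact domain.

\subsection{Local convexity and cylindrical estimates}
Throughout, $n\ge2$ and $X:M^n\times I\to\R^{n+1}$ is a smooth family of immersions with unit normal $\nu$, moving by $\partial_tX=-H\nu$. Here $H$ is the trace of $A=D\nu$, whose eigenvalues are $\kappa_1\le\dots\le\kappa_n$. The flow is \emph{properly defined} in $U\times J$, where $J\subset I$, if compact subsets of $U\times J$ have compact preimage under $(X,t)$ and no boundary point of $M$ is mapped into the interior of $U$ during $J$. We identify subsets of spacetime with their preimages, and put $P_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0]$ for $z_0=(x_0,t_0)$.

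Given $m\in\{0,\dots,n-1\}$ and $\alpha>0$, we consider the condition
\begin{equation}\label{eq:cone}
 \kappa_1+\dots+\kappa_{m+1}\ge\alpha|A|.
\end{equation}
The result to be reproved is the following.

\begin{chengtheorem}[Cheng {\cite[Theorem~1.1]{Cheng26}}]
Let $q>0$, $\lambda>\delta>0$, $R>0$ and $T=R^2/(2n)$. Let the flow be properly defined in $\overline B_{\lambda R}\times[0,T)$, and let \eqref{eq:cone} hold on $(\overline B_{\lambda R}\times\{0\})\cup(\partial B_{\lambda R}\times(0,T))$. Assume that
\[
 \cE_q=R^{q-n-2}\Big\{T\int_{M_0\cap B_{\lambda R}}H^q\,d\mu_0
 +\delta^{-2}\int_0^T\!\!\int_{M_t\cap(B_{\lambda R}\setminus B_{(\lambda-\delta)R})}H^q\,d\mu_t\,dt\Big\}
\]
is finite. Then, for all $\varepsilon>0$, $\vartheta\in(0,1)$ and $\tau\in(0,1/(2n))$,
\begin{align}
 \kappa_1&\ge-\varepsilon H-C_{\varepsilon,\tau}R^{-1},\label{eq:convexity}\\
 \sum_{j=m+1}^n(\kappa_n-\kappa_j)&\le\sum_{j=1}^m\kappa_j+\varepsilon H+C_{\varepsilon,\tau}R^{-1}\label{eq:cylindrical}
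\end{align}
in $B_{\vartheta(\lambda-\delta)R}\times[\tau R^2,T)$, where
\begin{gather*}
 D_\tau=1+\tau^{-1/2}+\frac1{(1-\vartheta)(\lambda-\delta)},\\
 C_{\varepsilon,\tau}=c(n,\alpha,q,\varepsilon)D_\tau\Big[1+\big(D_\tau^{n+2-q}\cE_q\big)^{\frac2{q(n+2)}}\Big].
\end{gather*}
\end{chengtheorem}

The two sums in \eqref{eq:cylindrical} differ by $(n-m)\kappa_n-H$. Thus \eqref{eq:convexity} and \eqref{eq:cylindrical} together say that $G(A)\le\varepsilon H+C_{\varepsilon,\tau}R^{-1}$, where
\begin{equation}\label{eq:G}
 G(A)=\max\{-\kappa_1,\ (n-m)\kappa_n-H\}.
\end{equation}
We prove the following interior estimate.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $C=C(n,\alpha,\varepsilon)$ with the following property. If the flow is properly defined in $P_{2r}(z_0)$ and satisfies \eqref{eq:cone} there, then
\[
 G(A)\le\varepsilon H+Cr^{-1}
\]
at every point $(p,t_0)$ with $X(p,t_0)=x_0$.
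\end{theorem}

\begin{corollary}\label{cor:cheng}
Cheng's theorem holds without the assumption $\cE_q<\infty$, and with
\[
 C_{\varepsilon,\tau}=c(n,\alpha,\varepsilon)D_\tau .
\]
\end{corollary}

The bracket in Cheng's constant is at least $1$, so Corollary~\ref{cor:cheng} contains the theorem as stated. For ancient flows we obtain the following.

\begin{theorem}\label{thm:ancient}
Suppose that the flow is properly defined in $\R^{n+1}\times(-\infty,0)$ and satisfies \eqref{eq:cone} there. Then, for all $t<0$,
\[
 \kappa_1\ge0,\qquad (n-m)\kappa_n\le H,\qquad |A|^2\le\frac{H^2}{n-m}.
\]
In particular, a spacetime-proper ancient flow with $|A|\le LH$ for some $L>0$ is weakly convex.
\end{theorem}

\begin{remark}
Lee--Naff--Zhu \cite{LNZ25} proved convexity for ancient flows with $|A|\le LH$, finite entropy and polynomial curvature growth. For spacetime-proper flows, Cheng \cite[Theorem~1.3]{Cheng26} needed only uniform Euclidean area growth in place of the last two conditions. Theorem~\ref{thm:ancient} removes that assumption too.
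\end{remark}

Section~\ref{sec:prelim} contains the evolution equations and three pointwise lemmas. Theorem~\ref{thm:main} and Corollary~\ref{cor:cheng} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:ancient} in Section~\ref{sec:ancient}.

\section{Preliminaries}\label{sec:prelim}

Fix $\varepsilon>0$. The letter $C$ denotes positive constants depending only on $n,\alpha,\varepsilon$, and $O(Q)$ denotes a tensor of norm at most $CQ$. Dependence on $m$ is ignored, since $m$ takes only $n$ values.

We differentiate tensors in time by the usual metric connection, given on coordinate fields by $\nabla_t\partial_i=-HA(\partial_i)$, and write $\Box=\nabla_t-\Delta$. Tensors with values in a fixed Euclidean space are differentiated componentwise. The standard evolution equations \cite{Huisken84,ACGL20} read
\begin{equation}\label{eq:evolution}
 \Box X=0,\qquad \Box\nu=|A|^2\nu,\qquad \Box A=|A|^2A,\qquad \Box H=|A|^2H.
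\end{equation}
For a smooth vector-valued function $u$ we have $\nabla_tdu=d\partial_tu+du\circ HA$ and $\Delta du=d\Delta u+du\circ\mathrm{Ric}$. Since $\mathrm{Ric}=HA-A^2$, it follows that
\begin{equation}\label{eq:bochner}
 \Box\,du=d\,\Box u+du\circ A^2.
\end{equation}

Condition \eqref{eq:cone} implies $H\ge\kappa_1+\dots+\kappa_{m+1}\ge\alpha|A|$. Put $b=1/\alpha$, so that $|A|\le bH$. Where $H>0$, define
\[
 a=\frac AH,\qquad \cL=\Box-2\nabla_{\nabla\log H}.
\]
For any tensor $S$, \eqref{eq:evolution} gives
\begin{equation}\label{eq:L}
 \cL\Big(\frac SH\Big)=\frac{\Box S-|A|^2S}{H},
 \qquad\text{hence}\qquad
 \cL a=0,\qquad \cL|a|^2=-2|\nabla a|^2.
\end{equation}

The first lemma is the device behind Hamilton's tensor maximum principle \cite{Hamilton86}. It lets us treat $G$ as a linear function at a maximum point.

\begin{lemma}\label{lem:support}
Let $f$ be a convex, $O(n)$-invariant function on symmetric matrices, positively homogeneous of degree one, and let $S$ be a smooth field of symmetric endomorphisms. Near any spacetime point $z$ there is a smooth field $E$ such that $\langle E,S\rangle\le f(S)$ and, at $z$,
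\[
 \langle E,S\rangle=f(S),\qquad \nabla\langle E,S\rangle=\langle E,\nabla S\rangle,\qquad \Box\langle E,S\rangle=\langle E,\Box S\rangle.
\]
\end{lemma}

\begin{proof}
Let $E(z)$ be a subgradient of $f$ at $S(z)$. By homogeneity, $\langle E(z),\cdot\rangle\le f$, with equality at $S(z)$. Extend $E$ by parallel transport along radial geodesics, and then in time. The inequality persists because $f$ is $O(n)$-invariant, and $\nabla E$, $\Delta E$, $\nabla_tE$ vanish at $z$.
\end{proof}

Let $a_i=\kappa_i/H$. We measure the failure of $a$ to be cylindrical by the polynomial
\[
 s=\sum_{k<l}a_k^2a_l^2(a_k-a_l)^2=\tr(a^2)\tr(a^4)-(\tr a^3)^2.
\]
Up to normalization, this is the squared norm of the cubic term in Simons' identity, which is used in the Poincar\'e-type inequalities of \cite{BH17,Langford17}. The gradient inequality in the next lemma is a variant of \cite[Lemma~2.3]{Huisken84}.

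\begin{lemma}\label{lem:algebra}
There is $s_0=s_0(n,\alpha,\varepsilon)>0$ such that, wherever $H>0$ and \eqref{eq:cone} holds,
\begin{equation}\label{eq:codazzi}
 s\,|\nabla\log H|\le C|\nabla a|,
\end{equation}
and $G(a)\ge\varepsilon$ implies $s\ge s_0$.
\end{lemma}

\begin{proof}
In a principal frame, for $k\ne l$, the Codazzi equation $\nabla_kA_{ll}=\nabla_lA_{kl}$ becomes
\[
 a_l\nabla_k\log H=\nabla_la_{kl}-\nabla_ka_{ll}.
\]
For fixed $k$, each summand of $s$ has a factor $a_l$ with $l\ne k$. Since $|a|\le b$, this gives \eqref{eq:codazzi}.

If $s=0$, then $a$ has $j$ eigenvalues equal to $1/j$, for some $j\ge1$, and the others vanish. Condition \eqref{eq:cone} forces $n-j\le m$, so $G(a)\le0$. Thus $s$ is positive on the compact set of trace-one symmetric matrices satisfying \eqref{eq:cone} and $G\ge\varepsilon$.
\end{proof}

Finally, we regard $a$ as a function $W$ with values in the fixed space $\R^{n+1}\otimes\R^{n+1}$, and introduce a one-form $\theta$ with values in the same space. For an orthonormal frame $e_i$, identified with $dX(e_i)$, set
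\[
 W=\sum_{i,j}a_{ij}\,e_i\otimes e_j,\qquad
 \theta_l=\theta(e_l)=-\sum_j(a^2)_{lj}\,(\nu\otimes e_j+e_j\otimes\nu).
\]

\begin{lemma}\label{lem:theta}
Wherever $H>0$ and \eqref{eq:cone} holds, we have $|W|\le b$, $|\theta|\le C$, and
\begin{align}
 dW&=H\theta+O(|\nabla a|),\label{eq:dW}\\
 \nabla_k\theta_l-\nabla_l\theta_k&=Ha_ka_l(a_k-a_l)(e_k\otimes e_l+e_l\otimes e_k)+O(|\nabla a|),\label{eq:curl}\\
 \cL\theta&=O\big(H^2+|\nabla\log H|^2+|\nabla a|^2\big),\label{eq:Ltheta}
\end{align}
where \eqref{eq:curl} is written in a principal frame.
\end{lemma}

\begin{proof}
The first two bounds follow from $|a|\le b$. Take a frame which is principal and satisfies $\nabla e_i=0$ at the given point. There the ambient derivatives are $D_ke_i=-Ha_k\delta_{ki}\nu$ and $D_k\nu=Ha_ke_k$. This gives \eqref{eq:dW} and, for $k\ne l$,
\[
 \nabla_k\theta_l=-Ha_ka_l^2(e_k\otimes e_l+e_l\otimes e_k)+O(|\nabla a|),
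\]
which proves \eqref{eq:curl}.

The form $\theta$ is a sum of two contractions of $a\otimes a\otimes\nu\otimes dX$. We have $\cL a=0$ and $|\nabla\nu|=|\nabla dX|=|A|$. By \eqref{eq:evolution} and \eqref{eq:bochner}, both $\cL\nu$ and $\cL\,dX$ are $O(H^2+H|\nabla\log H|)$. Now \eqref{eq:Ltheta} follows from the product rule
\[
 \cL(S\otimes S')=\cL S\otimes S'+S\otimes\cL S'-2\sum_k\nabla_kS\otimes\nabla_kS'.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cheng}}\label{sec:proof}

The plan is to find a bounded function $\Psi$ with $\cL\Psi\le-H^2$ at points of high curvature where $G(a)\ge\varepsilon$. We smooth $W$ by a damped heat equation, obtaining a function $u$. The reaction term in \eqref{eq:bochner} is no larger than that of $H$, and this leads to a bound for $du/H$. Strong damping drives $du/H$ towards $\theta$. However, $du$ is closed, while $\theta$ has the curl \eqref{eq:curl}. So the difference $\xi=du/H-\theta$ has gradient at least of order $H$, unless $a$ does. A combination of $|\xi|^2$ and $|a|^2$ therefore serves as $\Psi$.

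\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translate and rescale so that $z_0=(0,0)$ and $r=1$. Set
\[
 \psi=1+t-|X|^2,\qquad \cD=\{t\le0,\ \psi\ge0\},\qquad \Omega=\cD\cap\{H\psi\ge1\}.
\]
By properness, $\cD$ and $\Omega$ are compact subsets of $P_2=P_2(z_0)$. On $\cD$ we have
\begin{equation}\label{eq:psi}
 \psi\le1,\qquad |\nabla\psi|\le2,\qquad \Box\psi=2n+1,
\end{equation}
and on $\Omega$ we have $1\le\psi^{-1}\le H$.

\step{The auxiliary function.}
Fix a smooth function $h$ with $h=0$ on $(-\infty,\frac12]$, $0\le h(x)\le x$ for $x\ge0$, and $h(x)=x$ for $x\ge1$. Let $\phi=s\,h(H)$. Extended by zero to $\{H\le0\}$, both $\phi$ and $\phi W$ are smooth. On $\Omega$ we have $\phi=sH$, and \eqref{eq:codazzi} gives
\begin{equation}\label{eq:phi}
 0\le\phi\le CH,\qquad |\nabla\phi|\le CH|\nabla a|\qquad\text{on }P_2\cap\{H>0\}.
\end{equation}

Let $\Lambda\ge1$ be a constant to be chosen. Until it is chosen, $C$ and $O(\cdot)$ are independent of $\Lambda$, and we write $C_\Lambda$ for constants that also depend on $\Lambda$. Take a smooth cutoff $0\le\chi\le1$ on $M\times(-2,0]$, equal to $1$ near $\cD$ and with compact support in $P_2\cap\{t>-2\}$. Take a compact domain $N\subset M$, with smooth and possibly empty boundary, whose interior contains the projection of this support. On $N\times[-2,0]$, solve
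\begin{equation}\label{eq:u}
 \Box u=\Lambda\chi\phi^2(W-u)
\end{equation}
with zero initial and boundary values. For each component of $u$ this is a linear, uniformly parabolic equation with smooth coefficients and a smooth source vanishing near the parabolic boundary. Such a problem has a smooth solution \cite[Chapter~IV]{LSU68}; we need no estimate from the linear theory. Since
\[
 \Box|u|^2\le-2|du|^2+\Lambda\chi\phi^2(b^2-|u|^2),
\]
the maximum principle shows that, on $\cD$,
\begin{equation}\label{eq:u2}
 |u|\le b,\qquad \Box|u|^2\le-2|du|^2+C\Lambda H^2.
\end{equation}
Differentiating \eqref{eq:u} and using \eqref{eq:bochner}, \eqref{eq:dW} and \eqref{eq:phi}, we obtain on $\cD\cap\{H>0\}$
\begin{equation}\label{eq:du}
 \Box\,du=du\circ A^2-\Lambda\phi^2(du-H\theta)+O(\Lambda\phi H|\nabla a|).
\end{equation}

\step{The gradient bound.}
We claim that
\begin{equation}\label{eq:gradient}
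 |du|\le C\Lambda H\qquad\text{on }\Omega.
\end{equation}
This is a Bernstein argument with a cutoff, in the spirit of \cite{EH91}. Let $K=C_1\Lambda$, where $C_1\ge2b^2$ is a large constant depending only on $n,\alpha,\varepsilon$, and set
\[
 Z=|du|+H|a|^2-KH.
\]
We give $H|a|^2$ the value $0$ where $H=0$, so that $Z$ is continuous on $\cD$. At points where $Z>0$,
\begin{equation}\label{eq:Zpos}
 Z\le|du|,\qquad KH\le2|du|.
\end{equation}
If also $H>0$, then \eqref{eq:du} and the inequalities of Kato and Young give
\begin{align*}
 \Box|du|&\le|A|^2|du|-\Lambda\phi^2|du|+C\Lambda\phi^2H+C\Lambda\phi H|\nabla a|\\
 &\le|A|^2|du|+\Lambda\phi^2(C\Lambda H-|du|)+2H|\nabla a|^2.
\end{align*}
By \eqref{eq:Zpos}, the middle term is nonpositive when $C_1$ is large. By \eqref{eq:L}, $\Box(H|a|^2)=|A|^2H|a|^2-2H|\nabla a|^2$. Hence
\begin{equation}\label{eq:Z}
 \Box Z\le|A|^2Z.
\end{equation}
At a point where $Z>0$ and $H=0$, we use $|du|-KH$ in place of $Z$ in the next paragraph. This function is smooth nearby, touches $Z$ from below at the point, and satisfies \eqref{eq:Z} by \eqref{eq:bochner}, because $\phi$ vanishes nearby.

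Let $Y=\psi Z+|u|^2$ and $\ell=2n+9+8b$. Suppose that $Y\ge\ell+b^2$ somewhere in $\cD$, and take such a point with $t$ least. Since $Y\le b^2$ on $\{\psi=0\}$, at this point we have $\psi>0$, $Y=\ell+b^2$, $\nabla Y=0$ and $\Box Y\ge0$. In particular $\ell\le\psi Z\le\ell+b^2$, so \eqref{eq:Zpos} holds and $\ell/\psi\le|du|$. From $\nabla Y=0$ we get $\psi|\nabla Z|\le(2+2b)|du|$. Thus
\[
 Z\,\Box\psi-2\langle\nabla\psi,\nabla Z\rangle\le(2n+1)|du|+4|\nabla Z|\le\frac{\ell}{\psi}|du|\le|du|^2.
\]
Together with \eqref{eq:u2}, \eqref{eq:Z} and \eqref{eq:Zpos}, this yields
\[
 0\le\Box Y\le(\ell+b^2)|A|^2+C\Lambda H^2-|du|^2\le\Big(\frac{C\Lambda}{K^2}-1\Big)|du|^2,
\]
with $C$ independent of $C_1$. For large $C_1$ this is a contradiction. So $\psi Z\le\ell+b^2$ on $\cD$, and on $\Omega$ we conclude that $|du|\le(K+\ell+b^2)H$. This is \eqref{eq:gradient}.

\step{A bounded strict subsolution.}
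Where $H>0$, put
\[
 \xi=\frac{du}H-\theta.
\]
By \eqref{eq:gradient}, $|\xi|\le C\Lambda$ on $\Omega$. In this step we compute at points of $\Omega$ where $G(a)\ge\varepsilon$. By Lemma~\ref{lem:algebra}, $s\ge s_0$ and $|\nabla\log H|\le C|\nabla a|$ at such points.

The Hessian of $u$ is symmetric, so the antisymmetric part of $\nabla(du/H)$ is $O(\Lambda|\nabla\log H|)$. Hence \eqref{eq:curl} gives
\[
 \nabla_k\xi_l-\nabla_l\xi_k=-Ha_ka_l(a_k-a_l)(e_k\otimes e_l+e_l\otimes e_k)+O(\Lambda|\nabla a|).
\]
Taking the Euclidean norm over all pairs $k<l$, we find $\sqrt{s}\,H\le|\nabla\xi|+C\Lambda|\nabla a|$, and therefore
\begin{equation}\label{eq:gain}
 2|\nabla\xi|^2\ge s_0H^2-C_\Lambda|\nabla a|^2.
\end{equation}
On the other hand, \eqref{eq:L}, \eqref{eq:du}, \eqref{eq:Ltheta} and the inequality $\Lambda H|\nabla a|\le H^2+\Lambda^2|\nabla a|^2$ give
\[
 \cL\xi=\xi\circ A^2-|A|^2\xi-\Lambda s^2H^2\xi+O\big(H^2+\Lambda^2|\nabla a|^2\big).
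\]
Since $\langle\xi\circ A^2,\xi\rangle\le|A|^2|\xi|^2$, it follows that
\begin{align*}
 \cL|\xi|^2&\le-2|\nabla\xi|^2+\big(C|\xi|-2\Lambda s_0^2|\xi|^2\big)H^2+C_\Lambda|\nabla a|^2\\
 &\le-\Big(s_0-\frac C\Lambda\Big)H^2+C_\Lambda|\nabla a|^2.
\end{align*}
In the last line we used \eqref{eq:gain} and maximized the quadratic in $|\xi|$.

Now fix $\Lambda=\Lambda(n,\alpha,\varepsilon)$ so that $C/\Lambda\le s_0/2$. With the constant $C_\Lambda$ of the last line, set
\[
 \Psi=\frac{2|\xi|^2+C_\Lambda|a|^2}{s_0}.
\]
Since $\cL|a|^2=-2|\nabla a|^2$, there is $C_2=C_2(n,\alpha,\varepsilon)>0$ such that
\begin{equation}\label{eq:Psi}
 0\le\Psi\le C_2\quad\text{on }\Omega,\qquad
 \cL\Psi\le-H^2\quad\text{on }\Omega\cap\{G(a)\ge\varepsilon\}.
\end{equation}

\step{The pinching estimate.}
Let $y=(H\psi)^{-1}$, so that $0<y\le1$ on $\Omega$. There \eqref{eq:L} and \eqref{eq:psi} give
\[
 \cL y=-\Big(|A|^2+\frac{2n+1}{\psi}+\frac{2|\nabla\psi|^2}{\psi^2}\Big)y\ge-C_3H^2y,
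\]
with $C_3=C_3(n,\alpha)$. As in \cite{Huisken84}, we pass to a small power: for $\sigma\in(0,1)$, concavity gives $\cL y^\sigma\ge-C_3\sigma H^2$. Put $B=nb$, so that $G(A)\le BH$. Fix $\sigma\in(0,1)$ with $BC_3\sigma<\varepsilon/C_2$, and consider
\[
 F=G(a)+\frac{\varepsilon}{C_2}\Psi-By^\sigma.
\]
We claim that $F\le2\varepsilon$ on $\Omega$. If not, take a maximum point of $F$ on $\Omega$. There $G(a)>\varepsilon+By^\sigma$, so $G(a)>\varepsilon$ and $y<1$. In particular, $\Omega$ contains a backward parabolic neighborhood of the point. The function $G$ is convex, so by Lemma~\ref{lem:support} we may replace $G(a)$ by $\langle E,a\rangle$, which is annihilated by $\cL$ at the point. Then \eqref{eq:Psi} gives the contradiction
\[
 0\le\cL F\le\Big(BC_3\sigma-\frac{\varepsilon}{C_2}\Big)H^2<0.
\]

Finally, consider a point with $X=0$ and $t=0$, so that $\psi=1$. Let $H_*=\max\{1,(B/\varepsilon)^{1/\sigma}\}$. If $H\ge H_*$, the point lies in $\Omega$ and $G(a)\le2\varepsilon+BH^{-\sigma}\le3\varepsilon$. Otherwise $G(A)\le BH_*$. In both cases
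\[
 G(A)\le3\varepsilon H+BH_*.
\]
Replacing $\varepsilon$ by $\varepsilon/3$ and scaling back proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cheng}]
Fix $z_0=(x_0,t_0)\in B_{\vartheta(\lambda-\delta)R}\times[\tau R^2,T)$. We first check that \eqref{eq:cone} holds on the compact set $\overline B_{\lambda R}\times[0,t_0]$. The function
\[
 f(A)=\alpha|A|-(\kappa_1+\dots+\kappa_{m+1})
\]
satisfies the hypotheses of Lemma~\ref{lem:support}, since the sum is a minimum of linear functions of $A$. Let $\beta$ exceed the maximum of $|A|^2$ on this set. A positive maximum of $e^{-\beta t}f(A)$ would lie off the parabolic boundary, and there we would have
\[
 0\le\Box\big(e^{-\beta t}\langle E,A\rangle\big)=e^{-\beta t}(|A|^2-\beta)f(A)<0.
\]
Hence $f(A)\le0$.

Now let $2r=R/D_\tau$. Then $2r<(1-\vartheta)(\lambda-\delta)R$ and $4r^2<\tau R^2$, so $P_{2r}(z_0)\subset B_{\lambda R}\times(0,t_0]$. Theorem~\ref{thm:main} gives $G(A)\le\varepsilon H+2CD_\tau R^{-1}$ at every point of the flow over $z_0$. By \eqref{eq:G}, this is \eqref{eq:convexity} and \eqref{eq:cylindrical}.
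\end{proof}

\section{Applications to ancient flows}\label{sec:ancient}

\begin{proof}[Proof of Theorem~\ref{thm:ancient}]
Theorem~\ref{thm:main} applies at every point with $t<0$ and for every $r>0$. Sending $r\to\infty$ and then $\varepsilon\to0$ gives $G(A)\le0$, which is the first two inequalities. They imply $|A|^2\le\kappa_nH\le H^2/(n-m)$. The last assertion is the case $m=n-1$, $\alpha=1/L$.
\end{proof}

\end{document}
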